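\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\li}{\mathrm{light}}
\newcommand{\he}{\mathrm{heavy}}

\begin{document}

\title{Optimal online conflict-free coloring with respect to intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that points arriving one by one on a line can be colored by a deterministic online algorithm with $O(\log n)$ colors, where $n$ is the number of points so far, such that the coloring is always conflict-free with respect to intervals. This is optimal up to a constant factor. It closes the gap between the bounds $\Omega(\log n)$ and $O(\log^2 n)$ that goes back to the work of Fiat et al.\ from 2005. Earlier algorithms with $O(\log n)$ colors needed randomness, recoloring, or information about the future. We also obtain asymptotically optimal deterministic online algorithms for $k$-strong conflict-free colorings and for intersection hypergraphs of non-nested intervals.
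\end{abstract}

\section{Introduction}

Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky \cite{even} as a model of frequency assignment in cellular networks. For many geometric hypergraphs it is by now known that logarithmically many colors suffice, see the survey \cite{survey}. The colorings behind these results are constructed with the whole input at hand. However, networks grow, and one would like to assign a frequency to each new station once and for all, without knowing where the later ones will be built. In this paper we determine the order of magnitude of the number of colors needed for this in the basic case of the problem, where the stations lie on a line.

\smallskip
We start with the notions needed to state the earlier results and ours. Logarithms are to base $2$ unless indicated otherwise.

\begin{defi}
A coloring of the vertices of a hypergraph by positive integers is \textbf{conflict-free} if in each non-empty hyperedge some color occurs exactly once. It is \textbf{unique-maximum} if in each non-empty hyperedge the largest color occurs exactly once.
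\end{defi}

\begin{defi}
Let $\B$ and $\F$ be families of sets, with $\B$ finite. The \textbf{intersection hypergraph} $\I(\B,\F)$ has vertex set $\B$, and its hyperedges are the sets $\{B\in\B: B\cap F\ne\emptyset\}$ for $F\in\F$. A coloring of this hypergraph is called a coloring of $\B$ \textbf{with respect to} (wrt.) $\F$.
\end{defi}

We treat points as one-element sets. Thus a coloring of points on a line is unique-maximum wrt.\ intervals exactly if between any two points of the same color there is a point of a larger color.

\begin{defi}
An \textbf{online algorithm} receives the members of $\B$ one at a time. It has to color each of them upon arrival, and it can never change this color. The coloring must have the required property after every step. The algorithm \textbf{uses $f(n)$ colors} if, for every input and every $n\ge 2$, the first $n$ members receive at most $f(n)$ different colors.
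\end{defi}

The number of arrivals is not known in advance. For points on a line, the algorithm is told only the place of the new point in the left-to-right order of the points present.

\subsection{Results related to offline colorings}

Even et al.\ \cite{even} proved that $n$ points in the plane have a conflict-free coloring wrt.\ disks with $O(\log n)$ colors. Their method, developed further by Smorodinsky \cite{smor}, repeatedly takes a proper coloring with few colors and removes its largest color class. Keller and Smorodinsky \cite{keller} extended the bound to disks wrt.\ disks, and Keszegh extended it to pseudo-disks, that is, to Jordan regions whose boundaries pairwise meet at most twice:

\begin{thm}[\cite{keszegh}]\label{thm:offline}
If $\B$ is a family of $n$ pseudo-disks and $\F$ is a family of pseudo-disks, then $\I(\B,\F)$ has a conflict-free coloring with $O(\log n)$ colors.
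\end{thm}

The reason that this cannot be improved is already present on the line:

\begin{obs}[\cite{even}]\label{obs:lower}
If $n$ points on a line have a conflict-free coloring wrt.\ intervals with $c$ colors, then $n\le 2^c-1$.
\end{obs}

Indeed, some color occurs on only one point, and we can apply induction to the two sides of this point.

\subsection{Results related to online colorings}

The online problem was introduced by Fiat et al.\ in 2005. The journal version of their paper is by Chen et al.\ \cite{chen}. They showed that Theorem \ref{thm:offline} has no online analogue in the plane, since an online algorithm may be forced to use $n$ colors on $n$ points wrt.\ disks. On the line they proved the following:

\begin{thm}[\cite{chen}]\label{thm:chen}
For conflict-free coloring points on a line wrt.\ intervals there is a deterministic online algorithm that uses $O(\log^2 n)$ colors. There is also a randomized online algorithm that, on every input fixed in advance, uses $O(\log n)$ colors with high probability.
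\end{thm}

They also showed that their deterministic algorithm does use $\Omega(\log^2 n)$ colors on some inputs, and that the greedy unique-maximum algorithm may use $\Omega(\sqrt n)$ colors. The randomized bound was extended to further hypergraphs by Chen, Kaplan and Sharir \cite{cks} and by Bar-Noy, Cheilaris, Olonetsky and Smorodinsky \cite{bcos}. In these randomized results it is important that the input does not depend on the colors chosen by the algorithm.

Deterministic algorithms with $O(\log n)$ colors were found for two relaxed versions of the problem:

\begin{thm}[\cite{bcs,bcos}]\label{thm:relaxed}
Points on a line can be conflict-free colored wrt.\ intervals, deterministically and online, with $O(\log n)$ colors in each of the following settings:
\begin{itemize}
\item every arriving point reveals its rank in the final set of $n$ points \cite{bcs};
\item the algorithm is allowed to perform $O(n)$ recolorings in total \cite{bcos}.
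\end{itemize}
\end{thm}

For the original deterministic problem the bounds $\Omega(\log n)$ and $O(\log^2 n)$ have, to our knowledge, remained the best known, see \cite{bcs,survey}. Our main result shows that the lower bound is the truth. So neither the randomness in Theorem \ref{thm:chen} nor the relaxations in Theorem \ref{thm:relaxed} are needed.

\begin{thm}\label{thm:main}
There is a deterministic online algorithm that maintains a unique-maximum, and thus conflict-free, coloring of points on a line wrt.\ intervals, using $O(\log n)$ colors.
\end{thm}

By Observation \ref{obs:lower}, on every input this is within a constant factor of the best offline coloring. Some loss compared to the offline optimum is unavoidable:

\begin{claim}\label{claim:two}
For every $n$, every deterministic online algorithm for conflict-free coloring points on a line wrt.\ intervals can be forced to use more than $2\log n-4$ colors on $n$ points.
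\end{claim}

Theorem \ref{thm:main} gives deterministic online versions of the $O(\log n)$ bound for some other intersection hypergraphs as well:

\begin{corollary}\label{cor:intersection}
There are deterministic online algorithms that use $O(\log n)$ colors to conflict-free color
\begin{itemize}
\item[(a)] intervals, none of which properly contains another (e.g., closed unit intervals), wrt.\ all intervals;
\item[(b)] points in convex position in the plane wrt.\ half-planes.
\end{itemize}
\end{corollary}

A coloring is \textbf{$k$-strong conflict-free} if in every hyperedge $H$ at least $\min(k,|H|)$ colors occur exactly once.

\begin{corollary}\label{cor:strong}
For every $k$ there is a deterministic online algorithm for $k$-strong conflict-free coloring points on a line wrt.\ intervals that uses $O(k\log(2n/k))$ colors for $n\ge k$. This is optimal up to an absolute constant factor, even for offline colorings.
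\end{corollary}

Like the algorithms of \cite{chen}, our algorithm sorts the points into levels, and the points of a higher level cut the lower levels into independent parts. There are two additional ingredients. First, we put weights on the line and decide the level of a point by the \emph{product} of the weights on its two sides. Second, we re-weight the line at every step of the recursion. This keeps the range of the weights small, while the products change only a little.

The paper is organized as follows. In Section \ref{sec:game} we define a weighted coloring game and show how to split it into two games. Section \ref{sec:rescale} contains the re-weighting lemma, which is the main step. In Section \ref{sec:main} we prove Theorem \ref{thm:main} and Claim \ref{claim:two}. The two corollaries are derived in Section \ref{sec:consequences}, and Section \ref{sec:discussion} lists some open problems.

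\section{A weighted coloring game}\label{sec:game}

The game below generalizes the online problem in two ways. The opponent may put up walls, which will play the role of the points of higher levels. Moreover, the size of the input is measured by weights and not by the number of points.

\begin{defi}
Let $N,M\ge 1$ be real numbers. The \textbf{$(N,M)$-game} is played by Presenter and Painter on the interval $(0,1)$. A position consists of a finite set of \textbf{walls}, a finite set of colored \textbf{points} disjoint from the walls, and a non-negative step function $f$, the \textbf{density}. The \textbf{weight} of an interval $K$ is $\mu(K)=\int_K f$. The open intervals between consecutive walls are the \textbf{cells}. At the start the walls are $0$ and $1$, there are no points, and $f=0$.

In each round Presenter may add finitely many walls and may increase the density. Then Presenter reveals a new point $p$. We write $f_p$ and $\mu_p$ for the density and the weight at this moment. The point $p$ cuts its cell into two open intervals, the left and right \textbf{outer intervals} $J^-(p)$ and $J^+(p)$. The left and right \textbf{inner intervals} $I^-(p)$ and $I^+(p)$ are the open intervals from $p$ to the nearest wall or earlier point on the respective side. Presenter has to obey the following rules:
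\begin{itemize}
\item[(R1)] $\mu_p(I^-(p))\cdot\mu_p(I^+(p))\ge 1$,
\item[(R2)] $\mu_p(J^-(p))\cdot\mu_p(J^+(p))\le N$,
\item[(R3)] $\mu_p(J^-(p))\le M$ and $\mu_p(J^+(p))\le M$.
\end{itemize}
Painter then has to color $p$ in such a way that between any two points of the same color there is a wall or a point of a larger color.

We denote by $\chi(N,M)$ the least $c$ for which Painter has a deterministic strategy that uses only the colors $1,\dots,c$, however long the game lasts.
\end{defi}

The inner and outer intervals of a point are fixed at its arrival and are not affected by later rounds. Note that $I^\pm(p)\subseteq J^\pm(p)$, that weights never decrease, and that $\chi(N,M)$ is non-decreasing in both variables.

We first show that the game is easy if $M$ is bounded.

\begin{lemma}\label{lem:base}
$\chi(N,M)\le 2M^2+1$.
\end{lemma}

\begin{proof}
By (R1) and (R3), each inner interval of a point has weight at least $1/M$ from the arrival of this point on. Consider the cell of a new point $p$. The interval between two consecutive points of this cell is an inner interval of the one that arrived later, so it has weight at least $1/M$. The whole cell has weight at most $2M$, so it contains at most $2M^2$ points other than $p$. Painter gives $p$ the smallest color that does not occur in its cell.
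\end{proof}

Doubling the number of colors allows us to take the square root of $N$.

\begin{lemma}\label{lem:split}
$\chi(N,M)\le 2\chi(\sqrt N,M)$.
\end{lemma}

\begin{proof}
Painter declares every point \emph{high} or \emph{low} when it arrives. For a new point $p$, take the two intervals that extend from $p$ to the nearest wall or earlier high point on the left and on the right. The point $p$ is high if the product of their current weights is at least $\sqrt N$, and it is low otherwise. Painter simulates two games.

The \emph{high game} has the original walls, the high points, and the density $N^{-1/4}f$. The inner intervals of a high point in this game are the two intervals used in the definition above, so (R1) holds. Its outer intervals are the original ones. The product of their new weights is at most $N/\sqrt N=\sqrt N$, and each has weight at most $M$.

The \emph{low game} has the low points and the density $f$. Its walls are the original walls together with the high points. The inner intervals of a low point are the original ones, so (R1) holds. Its outer intervals in this game are the two intervals used in the definition above. The product of their weights is less than $\sqrt N$, and each has weight at most $M$.

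Thus both games are legal $(\sqrt N,M)$-games. With $c=\chi(\sqrt N,M)$, Painter plays the low game with the colors $1,\dots,c$ and the high game with the colors $c+1,\dots,2c$. Two points of the same color belong to the same game, so they are separated by a wall of that game or by a point of a larger color. A wall of either game is an original wall, or it is a high point serving as a wall of the low game, and then its color is larger than every low color. Hence the coloring is valid.
\end{proof}

\section{Rescaling the weights}\label{sec:rescale}

Lemma \ref{lem:split} does not decrease $M$, and this is a real obstacle. Even if $N$ is a constant, a cell can receive about $\log M$ points, the $j$th of which has weight about $2^j$ on its left and about $2^{-j}$ on its right. In this section we show that $M$ can be reduced to $O(N^2\log M)$ if we allow $N$ to grow by a factor of $O(\log^2 M)$.

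The idea is as follows. If the two sides of a point are very unbalanced, then we magnify the light side and shrink the heavy side by the same factor, which preserves (R1). What has to be checked is that the magnified weights left behind by earlier points do not spoil (R2).

\begin{lemma}\label{lem:rescale}
With $L=\log M+2$ we have $\chi(N,M)\le\chi(40L^2N,\,160LN^2)$.
\end{lemma}

\begin{proof}
During an $(N,M)$-game, Painter constructs online a second density $g$. We will show that the same walls and points, with $g$ in place of $f$, form a legal $(40L^2N,160LN^2)$-game. Painter can then copy the colors from that game. We set
\[
R=80N^2 .
\]

\medskip
\noindent\emph{Step 1 -- The new density.}
The \emph{size} $s(q)$ of a point $q$ is the smallest power of $2$ that is at least $\mu_q(J^-(q))+\mu_q(J^+(q))$. By (R1) this sum is at least $2$, and by (R3) it is at most $2M$. So $2\le s(q)<4M$, and there are at most $L$ possible sizes.

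The \emph{light} side of $q$ is the side on which its outer interval has smaller $\mu_q$-weight, with ties broken arbitrarily. The other side is \emph{heavy}. We denote the corresponding intervals by $I_\li(q)$, $J_\li(q)$, $I_\he(q)$ and $J_\he(q)$. As $\mu_q(J_\he(q))>s(q)/4$, rule (R2) gives
\begin{equation}\label{eq:light}
\mu_q(J_\li(q))<\frac{4N}{s(q)}\qquad\text{and}\qquad \mu_q(J_\li(q))\le\sqrt N .
\end{equation}
The first of these inequalities and (R1) imply
\begin{equation}\label{eq:heavy}
\mu_q(I_\he(q))>\frac{s(q)}{4N}.
\end{equation}

Let $t(q)=\max(1,s(q)/R)$. When $q$ arrives, we define two step functions:
\[
u_q=t(q)\cdot f_q\cdot \mathbf 1_{I_\li(q)},\qquad v_q=\frac1{t(q)}\cdot f_q\cdot\mathbf 1_{I_\he(q)} .
\]
At any moment, $g$ is the pointwise maximum of all the functions $u_q$ and $v_q$ defined so far. (The maximum of no functions is $0$.) Clearly $g$ never decreases. The functions $u_q$ and $v_q$ alone ensure that $q$ satisfies (R1) for the density $g$.

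It remains to bound the $g$-weights of the outer intervals. For every size $s>R$, let $g_s$ be the maximum of the functions $u_q$ with $s(q)=s$. These are the magnified functions. Let $g_0$ be the maximum of all the other functions, that is, of all the $v_q$ and of those $u_q$ for which $s(q)\le R$. Then
\begin{equation}\label{eq:sum}
g\le g_0+\sum_{s>R}g_s ,
\end{equation}
where the sum has at most $L$ terms.

In Steps 2--4 we consider an arbitrary moment of the game and an open interval $K$ that contains no wall at this moment. Only the points that have arrived by this moment are taken into account. Walls are never removed, so we have the following property.
\begin{itemize}
\item[$(*)$] If an inner interval of $q$ meets $K$, then $K$ is a subset of the cell in which $q$ arrived. In particular, $\mu_q(K)\le s(q)$.
\end{itemize}
Note that $q$ itself need not lie in $K$.

\medskip
\noindent\emph{Step 2 -- The functions that are not magnified.}
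We claim that
\begin{equation}\label{eq:g0}
\int_K g_0\le\min(\mu(K),LR).
\end{equation}
The first bound holds because $g_0\le f$. For the second, fix a size $s$. Among the points of size $s$ that have an inner interval meeting $K$, let $q^*$ be the last to arrive. (If there is none, then this size contributes nothing.) On $K$, each function that a point of size $s$ contributes to $g_0$ is at most $\min(1,R/s)\cdot f_{q^*}$. By $(*)$, the integral of this bound over $K$ is at most $\min(1,R/s)\cdot s\le R$. Summing over the sizes gives \eqref{eq:g0}.

\medskip
\noindent\emph{Step 3 -- The magnified functions on an interval of small weight.}
We claim that for every size $s>R$,
\begin{equation}\label{eq:small}
\text{if}\quad \mu(K)\le\frac{s}{4N},\quad\text{then}\quad\int_K g_s\le\frac{16N}{R}.
\end{equation}
Only those points $q$ of size $s$ matter for which $I_\li(q)$ meets $K$. We divide them into four groups, according to whether their light side is left or right and whether they lie in $K$ or not. It is enough to show that for each non-empty group the maximum of the functions $u_q$ has integral at most $4N/R$ over $K$. By symmetry we may assume that the light side is the left one. Let $q^*$ be the last point of the group to arrive.

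Suppose first that the points of the group are not in $K$. Their left inner intervals meet $K$, so they lie to the right of $K$. By $(*)$ we have $K\subseteq J^-(q^*)$.

Suppose next that the points of the group are in $K$. For each point $q$ of the group, \eqref{eq:heavy} gives
\[
\mu_q(I^+(q))>\frac s{4N}\ge\mu(K)\ge\mu_q(K),
\]
so $I^+(q)$ is not a subset of $K$. Hence, when $q$ arrived, there was no point in $K$ to the right of $q$. This means that the points of the group arrived from left to right. Thus all their functions $u_q$ vanish to the right of $q^*$. By $(*)$, the part of $K$ to the left of $q^*$ is a subset of $J^-(q^*)$.

In both cases, on $K$ every function $u_q$ of the group is at most $(s/R)\cdot f_{q^*}\cdot\mathbf 1_{J^-(q^*)}$. By \eqref{eq:light}, the integral of this bound is at most $(s/R)(4N/s)=4N/R$. This proves \eqref{eq:small}.

\medskip
\noindent\emph{Step 4 -- The magnified functions on an interval of any weight.}
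We claim that for every size $s>R$,
\begin{equation}\label{eq:any}
\int_K g_s\le 1 .
\end{equation}
Among the points of size $s$ whose light inner interval meets $K$, let $q^*$ be the last to arrive. (If there is none, then the integral is $0$.) The restriction of $g_s$ to $K$ has not changed since the arrival of $q^*$, so we can estimate the integral at that moment. By $(*)$ we have $\mu_{q^*}(K)\le s$. Therefore $K$ can be cut into $\lceil 4N\rceil\le 5N$ intervals, each of $\mu_{q^*}$-weight at most $s/(4N)$. Applying \eqref{eq:small} to each of them at the moment when $q^*$ arrived, we get $\int_K g_s\le 5N\cdot 16N/R=1$.

\medskip
\noindent\emph{Step 5 -- Checking the rules.}
Consider the moment when a point $p$ has just arrived and $g$ has been updated. The outer intervals of $p$ contain no wall. Let $\sigma=\min(s(p),R)$, so $2\le\sigma\le R$.

By \eqref{eq:light}, the interval $J_\li(p)$ has $\mu_p$-weight at most $\sqrt N$. This is less than $s/(4N)$ for every $s>R$, so \eqref{eq:small} applies to this interval for all these sizes. From \eqref{eq:light}, \eqref{eq:sum}, \eqref{eq:g0} and \eqref{eq:small} we obtain
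\[
\int_{J_\li(p)}g\le\frac{4N}{s(p)}+L\cdot\frac{16N}{R}\le\frac{20LN}{\sigma}.
\]
On the heavy side, \eqref{eq:sum}, \eqref{eq:g0} and \eqref{eq:any} give
\[
\int_{J_\he(p)}g\le\min(s(p),LR)+L\le 2L\sigma .
\]
The product of these two bounds is $40L^2N$, and each of them is at most $2LR=160LN^2$. So (R2) and (R3) hold with the required parameters, which completes the proof.
\end{proof}

\section{Coloring points online wrt.\ intervals}\label{sec:main}

We now apply Lemmas \ref{lem:split} and \ref{lem:rescale} alternately. The loss in Lemma \ref{lem:rescale} is only an additive term in $\log N$, and it is small enough that the number of colors remains linear in $\log N$.

\begin{thm}\label{thm:game}
There is an absolute constant $C$ such that $\chi(2^x,2^{3x})\le Cx$ for every real $x\ge 128$.
\end{thm}

\begin{proof}
Write $\varphi(x)=\chi(2^x,2^{3x})$. This is a non-decreasing function, and it is finite by Lemma \ref{lem:base}. Let $x\ge 256$ and set
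\[
L=3x+2\le 4x,\qquad y=\frac x2+2\log x+10 .
\]
Then $128\le y\le 3x/4$. We also have
\[
40L^2\cdot 2^{x/2}\le 2^{10}x^2\cdot 2^{x/2}=2^y\qquad\text{and}\qquad 160L\cdot 2^x\le 2^{3y}.
\]
So Lemmas \ref{lem:split} and \ref{lem:rescale} give
\begin{equation}\label{eq:rec}
\varphi(x)\le 2\chi(2^{x/2},2^{3x})\le 2\chi(40L^2\cdot2^{x/2},\,160L\cdot 2^x)\le 2\varphi(y).
\end{equation}

Let $\psi(x)=x-10\log x$, and note that $\psi(x)\ge 1$ for $x\ge 128$. For $x\ge 256$, using $\log y\ge\log x-1$ and $\log x\ge 8$, we get
\begin{equation}\label{eq:psi}
2\psi(y)=x+4\log x+20-20\log y\le x-16\log x+40\le\psi(x).
\end{equation}
With $C=\varphi(256)$, the inequality $\varphi(x)\le C\psi(x)$ holds for $128\le x\le 256$. By \eqref{eq:rec} and \eqref{eq:psi}, it passes from $y$ to $x$. Since $128\le y\le 3x/4$, it follows by induction for every $x\ge 128$. As $\psi(x)\le x$, we are done.
\end{proof}

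\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that we know an upper bound $m$ on the number of points. We represent the points in $(0,1)$ in their correct order, placing each new point at the midpoint of the appropriate gap. We act as Presenter and never add a wall. Just before revealing a point $p$, we increase the density uniformly on each of $I^-(p)$ and $I^+(p)$, so that each of these intervals gains weight $1$. Then (R1) holds.

The total weight never exceeds $2m$. So the outer intervals of a point have weight at most $2m$ each, and the product of their weights is at most $m^2$. Hence we are playing a legal $(2^x,2^{3x})$-game with $x=128+2\log m$. By Theorem \ref{thm:game}, Painter can answer with at most $C(128+2\log m)$ colors. There are no walls inside $(0,1)$, so between any two points of the same color there is a point of a larger color.

If no bound is known, then we work in phases. Phase $j=0,1,2,\dots$ consists of the next $2^{2^j}$ arrivals. We color these as above, ignoring the points of the earlier phases. For this we use $O(2^j)$ new colors, all larger than the colors of the earlier phases. Two points of the same color belong to the same phase, so there is a point of a larger color between them. Thus the coloring is unique-maximum at all times.

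If the $n$th point belongs to phase $j\ge1$, then $n>2^{2^{j-1}}$, that is, $2^j<2\log n$. So the number of colors used is $\sum_{i\le j}O(2^i)=O(\log n)$.
\end{proof}

The algorithm is explicit. In each phase, the recursion \eqref{eq:rec} defines a binary tree of games of depth $O(\log\log n)$. A new point travels from the root to a leaf. At each inner node it is declared high or low, and the density of the corresponding child is updated as in Lemma \ref{lem:rescale}. At the leaf it is colored greedily as in Lemma \ref{lem:base}. Every density is constant between consecutive points of the phase, so an arrival can be processed with $O(n\log\log n)$ arithmetic operations.

We finish this section with the lower bound on the leading constant.

\begin{proof}[Proof of Claim \ref{claim:two}]
Label the colors alternately \emph{left} and \emph{right}, in the order in which the algorithm first uses them. We keep all points of left colors to the left of all points of right colors. To do so, we always insert the next point into the gap between these two groups, which works whatever color it receives.

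Suppose that $c$ colors are used on the first $n$ points. Each group consists of consecutive points, so its coloring is conflict-free wrt.\ intervals. By Observation \ref{obs:lower},
\[
n<2^{\lceil c/2\rceil}+2^{\lfloor c/2\rfloor}<4\cdot 2^{c/2},
\]
which gives $c>2\log n-4$.
\end{proof}

\section{Consequences}\label{sec:consequences}

Theorem \ref{thm:main} uses only the order of the points. Therefore it applies to any hypergraph whose vertices are inserted online into a linear order in which all hyperedges are consecutive.

\begin{proof}[Proof of Corollary \ref{cor:intersection}]
(a) Since no interval properly contains another, the intervals are naturally ordered from left to right, with identical ones placed next to each other. For any interval $F$, the members lying entirely to the left of $F$ form an initial segment of this order, and those lying entirely to the right of $F$ form a final segment. So the members that meet $F$ are consecutive, and Theorem \ref{thm:main} applies.

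(b) Give the first point $p_1$ a color of its own. Order the other points counterclockwise along the boundary of the convex hull, starting from $p_1$. Later arrivals do not change the order of the earlier points, so we can color them by Theorem \ref{thm:main}. In a half-plane containing $p_1$, the color of $p_1$ is unique. The points in any other half-plane are consecutive in our order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
We distribute the points online into $2k-1$ classes. A new point is put into a class that contains none of its $k-1$ nearest points on the left and none of its $k-1$ nearest points on the right. Insertions can only increase the number of points between two given points. Thus, at all times, any $k$ or fewer consecutive points belong to different classes.

We color each class by Theorem \ref{thm:main}, with disjoint sets of colors for different classes. An interval containing $h$ points meets at least $\min(k,h)$ classes, and each of these provides a color that occurs exactly once in the interval. If the classes have sizes $n_1,\dots,n_{2k-1}$, then by concavity the number of colors is
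\[
O\Big(\sum_i\log(n_i+1)\Big)=O\Big(k\log\Big(1+\frac n{2k-1}\Big)\Big)=O\Big(k\log\frac{2n}{k}\Big).
\]

For the lower bound, let $c(n)$ be the least number of colors in a $k$-strong conflict-free coloring of $n$ points, and let $n\ge k$. At least $k$ colors occur exactly once in the whole point set. Cut the set into a left and a right half. One half contains at least $k/2$ of these colors, and they are missing from the other half. So $c(n)\ge c(\lfloor n/2\rfloor)+k/2$, and iterating this gives $c(n)=\Omega(k\log(2n/k))$.
\end{proof}

\section{Discussion}\label{sec:discussion}

A unique-maximum coloring of points on a line defines a binary search tree: the point of the largest color is the root, and its two sides are treated recursively. The colors strictly decrease along each path from the root. Thus Theorem \ref{thm:main} assigns to every key, deterministically and at its insertion, an integer rank of size $O(\log n)$ that never has to be changed, and the tree defined by the ranks always has height $O(\log n)$. Zip trees \cite{zip} achieve this with high probability by using random ranks, provided that the insertions do not depend on the ranks.

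We kept the proof short at the expense of the constant in Theorem \ref{thm:main}, which is very large, mainly because of the crude bound in Lemma \ref{lem:base}. Claim \ref{claim:two} shows that the leading constant is at least $2$.

\begin{problem}
What is the infimum of the numbers $\gamma$ for which points on a line can be conflict-free colored wrt.\ intervals by a deterministic online algorithm using $(\gamma+o(1))\log n$ colors? Is the answer the same for unique-maximum colorings?
\end{problem}

In the proof of Corollary \ref{cor:intersection}(a) we used that the intervals are not nested. Without this assumption the hyperedges need not be consecutive in any order, and our reduction does not apply. A positive answer to the following question would be a full online counterpart of Theorem \ref{thm:offline} in dimension one.

\begin{problem}
Can arbitrary intervals be conflict-free colored wrt.\ intervals by a deterministic online algorithm using $O(\log n)$ colors?
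\end{problem}

\end{document}
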